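\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
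\newcommand{\Uorb}{U^{\mathrm{orb}}}
\newcommand{\UCY}{\cU_\infty^{\mathrm{CY}}}
\newcommand{\Gammahat}{\widehat{\Gamma}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dgend}{end}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\title[Moduli of $A_\infty$-structures and orbifolds]{Moduli of $A_\infty$-structures via Landau--Ginzburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili and Ueda identified the moduli space of $A_\infty$-structures on the trivial extension algebra attached to a weighted homogeneous isolated singularity with a space of unfoldings. They assumed that a tilting object exists, that there are no twisted deformations, and that an integer $d_0$ determined by the weights is positive. We remove the first two assumptions. The moduli space is an affine space, read off from the orbifold Jacobi algebra, and its universal family comes from noncommutative hypersurfaces. We show that the third assumption cannot be dropped from this statement. It can be dropped if the $A_\infty$-structures are equipped with Calabi--Yau structures.
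\end{abstract}

\maketitle

\section{Introduction}

\subsection{The tacnode}\label{sc:tacnode}

Take $\w=x^2+y^4$ with its maximal group of diagonal symmetries. Its equivariant matrix factorizations form the derived category of a quiver of type $A_3$. Let $A$ be the degree one trivial extension of the path algebra. Each curve in the family
\begin{equation}\label{eq:tacnode}
 \bfW=x^2+y^4+t_2y^2z^2+t_4z^4=0
\end{equation}
gives a minimal $A_\infty$-structure on $A$. This accounts for only two of the three first-order deformations found in \cite[Section 3.3]{LU}.

To see the third, adjoin the involution $\gamma\colon(x,y)\mapsto(-x,-y)$ to the coordinate ring and impose
\begin{equation}\label{eq:sra}
 xy-yx=t_3z^3\gamma .
\end{equation}
The elements $x^2$ and $y^2$ stay central, so \eqref{eq:tacnode} still defines a hypersurface. On its affine part $z=1$, the elements $Y=y^2$ and $T=(xy+yx)/2$ satisfy
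\[
 T^2=-Y^3-t_2Y^2-t_4Y+t_3^2/4 .
\]
This is a cubic curve with a marked point $(0,t_3/2)$ besides the point at infinity. It matches the result of \cite{LPo} that $A_\infty$-structures on $A$ are parametrized by an $\bA^3$ of two-pointed curves of genus one. We will show that the same picture holds in every dimension.

\subsection{Moduli of $A_\infty$-structures}\label{sc:setting}

The ground field $\bfk$ is algebraically closed of characteristic zero. Let $\w\in S\coloneqq\bfk[x_1,\dots,x_n]$, $n\ge2$, be weighted homogeneous of weight $(d_1,\dots,d_n;h)$, with an isolated critical point at the origin. Let $\Gamma$ be a group of diagonal matrices which rescale $\w$, containing the torus $\{(t^{d_1},\dots,t^{d_n})\}$ with finite index. The group of all such matrices is denoted by $\Gamma_\w$. We write $\chi_i$ and $\chi$ for the degrees of $x_i$ and $\w$ in the character group $\Gammahat$, and set
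\[
 \chi_0\coloneqq\chi-\chi_1-\dots-\chi_n,\qquad d_0\coloneqq h-d_1-\dots-d_n .
\]
An extra variable $x_0$ is given the degree $\chi_0$.

Choose a split-generator $E$ of the dg category $\mf([\bA^n/\Gamma],\w)$ of equivariant matrix factorizations. Such an object always exists. Let $C$ be its endomorphism dg algebra, which we replace by its cohomology if $E$ is tilting, and let
\[
 A\coloneqq C\oplus C^\vee[1-n]
\]
be the trivial extension of degree $n-1$. We give the two summands the \emph{weights} $0$ and $-1$. The normalized Hochschild cochains of $A$ which raise the weight by $p\ge1$ form, after the usual shift, a dg Lie algebra $\fg=\bigoplus_{p\ge1}\fg_p$.

For a dg Lie algebra $\fl$ in positive weights and a commutative $\bfk$-algebra $R$, let $\Def_\fl(R)$ be the set of gauge equivalence classes of Maurer--Cartan elements of $\prod_p\fl_p\otimes R$. We put
\[
 \cU_\infty(A)\coloneqq\Def_\fg ,
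\]
with the $\Gm$-action given by the weight. If $E$ is tilting, then a cochain of weight $p$ and Hochschild degree $j$ has $j+(n-1)p$ inputs. Hence $\cU_\infty(A)$ is the moduli functor of minimal $A_\infty$-structures on $A$ used in \cite{Po,LU}, and the action $\mu^r\mapsto t^{r-2}\mu^r$ is the $(n-1)$-st power of ours. In general, $\cU_\infty(A)$ classifies $A_\infty$-structures on $A$ which have $C$ as a subalgebra and $C^\vee[1-n]$ as the quotient bimodule. These are the noncommutative anticanonical divisors of Seidel \cite[Section 2f]{Se}.

Let $U\coloneqq\prod_{p\ge1}\Jac(\w)_{\chi-p\chi_0}$. After choosing monomials $f_a$, of degrees $\chi-p_a\chi_0$, which represent a basis, it is the base of the unfolding
\begin{equation}\label{eq:unfolding}
 \bfW=\w+\sum_at^af_ax_0^{p_a}.
\end{equation}

\begin{thm}[{Lekili--Ueda \cite[Theorem 1.6]{LU}}]\label{th:LU}
Suppose that $d_0>0$, that $E$ is tilting, and that $(\w,\Gamma)$ has no twisted deformations. Then the family \eqref{eq:unfolding} induces a $\Gm$-equivariant isomorphism $U\simto\cU_\infty(A)$.
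\end{thm}

\subsection{New results}

Consider the finite group $G\coloneqq\ker\chi\cap\SL_n$. For $\gamma\in G$, let $I_\gamma$ be the set of indices $i$ such that $\gamma$ moves $x_i$. Put $c_\gamma\coloneqq|I_\gamma|$ and $\chi_\gamma\coloneqq\sum_{i\in I_\gamma}\chi_i$, and let $\w_\gamma$ be the restriction of $\w$ to the fixed subspace of $\gamma$. Define
\begin{equation}\label{eq:Hjp}
 H^j_p\coloneqq\bigoplus_{\substack{\gamma\in G,\ s\in\bZ\\ c_\gamma+2s=j}}\Jac(\w_\gamma)_{s\chi+\chi_\gamma-p\chi_0},
 \qquad
 \Uorb\coloneqq\prod_{p\ge1}H^2_p .
\end{equation}
We regard $\Uorb$ as an affine space on whose $p$-th factor $\Gm$ acts with weight $p$. It is finite-dimensional if $d_0\ne0$, and $U$ is the subspace where $\gamma=1$. For $d_0>0$, the absence of twisted deformations in Theorem \ref{th:LU} means that $U=\Uorb$.

\begin{thm}\label{th:main}
Suppose that $d_0>0$, and let $E$ be any split-generator. There is a $\Gm$-equivariant isomorphism
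\[
 \Uorb\simto\cU_\infty(A)
\]
which sends the origin to the undeformed algebra $A$. It is induced by a family of noncommutative hypersurfaces, consisting of a flat graded deformation $\cS$ of $(S\rtimes G)[x_0]$ over $\Uorb$ and a central element $\bfW\in\cS$ deforming $\w$. Over $U$, the algebra is undeformed and $\bfW$ is given by \eqref{eq:unfolding}.
\end{thm}

In particular, all twisted deformations are unobstructed, and every $A_\infty$-structure on $A$ comes from a noncommutative hypersurface. The positivity of $d_0$ is needed for this.

\begin{thm}\label{th:sharp}
Let $\Gamma=\Gamma_\w$, and let $\w$ be $x_1^3+x_2^3+x_3^3$ or $x_1^4+\dots+x_5^4$, so that $d_0$ is $0$ or $-1$. Then a tilting object exists, but $\cU_\infty(A)$ is not representable. In the first case it is not formally smooth either.
\end{thm}

Both defects disappear once we keep track of the trace $\Tr(a,f)=f(1)$ on $A$. A \emph{Calabi--Yau structure} on a deformation of $A$ is a cyclic cohomology class with leading term $\Tr$. Let $\UCY(A)$ be the moduli functor of deformations together with Calabi--Yau structures; the precise definition is in Section \ref{sc:CY}.

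\begin{thm}\label{th:CY}
For every $\w$, $\Gamma$ and $E$ as in Section \ref{sc:setting}, with no condition on $d_0$, there is a $\Gm$-equivariant isomorphism
\[
 \Uorb\simto\UCY(A).
\]
The forgetful map $\UCY(A)\to\cU_\infty(A)$ is surjective if $H^1_p=0$ for all $p\ge1$. It is an isomorphism if, in addition, $H^0_p=0$ for all $p\ge1$. Both conditions hold when $d_0>0$.
\end{thm}

The remaining hypothesis, that the critical point is isolated, is what makes the cohomology of $A$ finite-dimensional. We do not give a closed formula for the product of $\cS$. For $d_0\le0$, we do not describe $\cU_\infty(A)$ itself beyond the criteria in Theorem \ref{th:CY}.

\subsection{The relation with earlier work}

Moduli of $A_\infty$-structures were identified with moduli of curves in \cite{LPe,Po,LPo}, and they were applied to invertible polynomials in two variables in \cite{Ha}. Such spaces need not be smooth: those of \cite{LPo} are singular once there are five marked points. The proof of Theorem \ref{th:LU} starts from the family \eqref{eq:unfolding} and recovers each hypersurface from its $A_\infty$-algebra. In twisted directions there is no given family to start from, and the obstruction spaces can be non-zero.

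We start instead from the category of $G$-equivariant matrix factorizations. It is Calabi--Yau and its Hodge-to-de Rham spectral sequence degenerates \cite{HLP}, so a noncommutative Bogomolov--Tian--Todorov theorem applies to it. That theorem is known; see \cite{KKP,Iw}, and \cite{Tu} for Landau--Ginzburg orbifolds. We need a multigraded form of it which includes the trace, and we prove this by the $T^1$-lifting method of Ran and Kawamata \cite{Ka}. The new step is the passage from this category to $A$. An arc in its deformation space, with parameter $x_0$, gives a deformation of $A$ by push-forward from $x_0=0$, and the residue at $x_0=0$ gives a trace. We show that every Calabi--Yau deformation of $A$ arises from exactly one homogeneous arc.

The description of $A$ by push-forward is taken from \cite{Ue,LU}. Our dg Lie algebra of Calabi--Yau deformations is a proper analog of the one in \cite{TV}. Traces on deformations of trivial extensions are closely related to pre-Calabi--Yau structures \cite{KTV}. The relation \eqref{eq:sra} defines a symplectic reflection algebra \cite{EG}.

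\subsection{}
Section \ref{sc:orbifold} collects what we use about the orbifold. Section \ref{sc:HH} compares its Hochschild cohomology with that of $A$, and Section \ref{sc:BTT} constructs the universal family and its trace. Theorems \ref{th:CY}, \ref{th:main} and \ref{th:sharp} are proved in Sections \ref{sc:moduli}, \ref{sc:nc} and \ref{sc:examples} respectively.

Hochschild complexes $\CC^*$ and $\CC_*$ are normalized. Cochain complexes and linear duals are taken in the graded sense, as direct sums of homogeneous components. The symbol $\pm$ stands for a Koszul sign whose value plays no role.

\section{Weighted hypersurface singularities and their orbifolds}\label{sc:orbifold}

Let $\tilde L\coloneqq(\bZ\oplus\Gammahat)/(2,-\chi)$, so that $\chi=2$ in $\tilde L$. We use it as a grading group: differentials have degree $1$, and signs come from the parity of the first component. Let $L\subset\tilde L$ be generated by $1$ and $\chi_0$. The map $\bZ\to L$ is injective, $L/\bZ$ is a finite cyclic group generated by $\chi_0$, and $\tilde L/L=\Ghat$. For a graded space $X$, we write $X^L$ and $X^\bZ$ for the parts whose degrees lie in $L$ and in $\bZ$.

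An equivariant matrix factorization is a finite free $\tilde L$-graded $S$-module with an endomorphism $\delta$ of degree $1$ such that $\delta^2=\w$. The morphism complexes are $\Hom_S(-,-)^\bZ$. The homotopy category of these objects is idempotent complete, so $E$ is one of them. Set
\[
 D\coloneqq\End_S(E)^L .
\]
Then $D^\bZ=\dgend(E)$. If we remember only parities, $D$ is the endomorphism algebra of $E$ as a $G$-equivariant matrix factorization.

Choose representatives $\rho\in\Gammahat$ of the elements of $\Ghat$. Let $\cB$ be the $L$-graded curved category with objects $S(\rho)$, morphisms $\Hom_S(-,-)^L$, zero differential and curvature $-\w$. Its total algebra is $S\rtimes G$. Let $\CC^*_{\mathrm{II}}(\cB)$ be its Hochschild complex of the second kind, which consists of cochains with finitely many non-zero arities. As a module, $E$ is a sum of shifts of objects of $\cB$. Applying a cochain entrywise to matrices, and then inserting $\delta$ in all possible ways, gives a morphism of dg Lie algebras
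\[
 \Psi\colon\CC^*_{\mathrm{II}}(\cB)[1]\to\CC^*(D)[1].
\]

Finally, let $\xi_\gamma$ be a symbol of degree $c_\gamma-\chi_\gamma$, and put
\[
 H\coloneqq\bigoplus_{\gamma\in G}\bigl(\Jac(\w_\gamma)\,\xi_\gamma\bigr)^L .
\]
This space is finite-dimensional, and $H^j_p$ in \eqref{eq:Hjp} is the part of $Hx_0^p$ of degree $j\in\bZ$. The next proposition assembles known results.

\begin{prop}\label{pr:input}
\begin{enumerate}
\item The map $\Psi$ is a quasi-isomorphism, and $\HH^*(D)\cong H$. The summand with $\gamma=1$ is represented by the central elements $f\cdot\id_E$ for $f\in S^G$.
\item The space $\HH_*(D)$ is finite-dimensional. Its dimension equals the dimension over $\bfk((u))$ of the homology of $(\CC_*(D)((u)),b+uB)$.
\item There is a functional $\tr$ on $\HH_*(D)$, supported in degree $n-2+\chi_0$, such that $(a,a')\mapsto\tr(aa')$ is a perfect pairing on the finite-dimensional space $H^*(D)$.
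\end{enumerate}
\end{prop}

\begin{proof}
The partial derivatives of $\w$ act null-homotopically on every factorization. Hence every factorization is a summand of its tensor product with the Koszul complex on these derivatives, and this product is isomorphic in the absolute derived category to a module of finite length. So the simple modules split-generate, for each of the gradings above (cf.\ \cite{Dy}). It follows that $E$ split-generates both the $L$-graded dg category $\cM$ of factorizations and the $\bZ/2$-graded category of $G$-equivariant ones. The same argument for $\w(x)-\w(y)$ shows that the diagonal bimodule of $\cB$ is split-generated by external tensor products of simple modules.

(1) We use two results of Polishchuk and Positselski, which hold for any grading group. First, both $\cB$ and $\cM$ embed in the curved category of finite free modules with an arbitrary endomorphism of degree $1$, and the two restriction maps on $\CC^*_{\mathrm{II}}$ are quasi-isomorphisms \cite[Section 2.6]{PP}. Second, $\CC^*_{\mathrm{II}}(\cM)\to\CC^*(\cM)$ is a quasi-isomorphism if the enveloping algebra of $\cB$ is Noetherian of finite global dimension and the diagonal is generated as above \cite[Corollary 4.7.B]{PP}. The formula defining $\Psi$ gives a right inverse of the restriction to $\cB$. Together with the Morita equivalence of $D$ and $\cM$, this shows that $\Psi$ is a quasi-isomorphism.

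The cohomology is computed in \cite[Theorem 3.1, Corollary 3.3]{Sh}. We recall the computation to fix the grading. Without the curvature one obtains
\begin{equation}\label{eq:HKR}
 \HH^*(S\rtimes G)=\bigoplus_{\gamma\in G}\bigl(\bfk[x_i\mid i\notin I_\gamma]\otimes\Lambda[\partial_i\mid i\notin I_\gamma]\,\xi_\gamma\bigr)^G,
\end{equation}
where $\deg\partial_i=1-\chi_i$ and $\xi_\gamma=\bigwedge_{i\in I_\gamma}\partial_i$. The curvature induces the Koszul differential of $d\w_\gamma$. Since $\w_\gamma$ has an isolated critical point, only $H$ remains.

(2) This is the Hodge-to-de Rham degeneration for $G$-equivariant matrix factorizations \cite[Corollary 2.26]{HLP}. In our case it has a short explanation. The group $\Ghat$ acts on the mixed complex of this category. By \cite[Section 2.6]{PV}, its eigenspace in $\HH_*$ indexed by $\gamma\in G$ is finite-dimensional and lies in the single parity $n-c_\gamma$.

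(3) The Kapustin--Li trace
\[
 a\mapsto\operatorname{Res}\left[\frac{\str(a\,\partial_1\delta\cdots\partial_n\delta)\,dx_1\cdots dx_n}{\partial_1\w,\dots,\partial_n\w}\right]
\]
gives a perfect pairing on the cohomology of $\End_S(E)$, and it extends to a functional on Hochschild homology \cite{DM}. The formula is supported in degree $n-\sum_i\chi_i=n-2+\chi_0$. This degree lies in $L$, so the pairing stays perfect on $H^*(D)$. Pull the functional back to $\HH_*(D)$ and take its component of this degree.
\end{proof}

\section{Hochschild cohomology of the trivial extension}\label{sc:HH}

\subsection{Calabi--Yau deformations}\label{sc:CY}

Let $\cP$ be a strictly unital $A_\infty$-algebra over a graded-commutative ring, possibly with curvature in a nilpotent ideal. A Hochschild cochain $\phi$ acts on $\CC_*(\cP)$ by a Lie derivative $\mathcal L_\phi$, which commutes with $B$. Deforming $\cP$ by a Maurer--Cartan element $\tau$ replaces $b$ by $b+\mathcal L_\tau$. The cap product $\iota_\phi$ extends to an operator $\mathcal I_\phi=\iota_\phi+u\iota'_\phi$, linear in $\phi$, which satisfies Getzler's Cartan formula
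\begin{equation}\label{eq:Cartan}
 [b+uB,\mathcal I_\phi]=\pm\mathcal I_{d\phi}\pm u\mathcal L_\phi .
\end{equation}
See \cite{Ge}, and \cite{OS} or \cite[Section 3.2]{PS} for curved algebras. A \emph{cyclic cochain} is a functional on the complex $\CC_*(\cP)((u))/u\CC_*(\cP)[[u]]$ with differential $b+uB$.

Now let $\cP$ be a dg algebra over $\bfk$ with a weight grading. Define $\fg(\cP)$ as in Section \ref{sc:setting}. Let $Z_p$ be the complex of cyclic cochains supported on chains of weight $-p-1$, and suppose that we are given a cocycle $\Tr\in Z_0$. Shift degrees so that $\Tr$ has degree $1$. In the semidirect product of the cochain Lie algebra with its module $\bigoplus_pZ_p$, add $[\Tr,-]$ to the differential and take the part of positive weight. This gives a dg Lie algebra
\[
 \fc(\cP)=\bigoplus_{p\ge1}\fg_p(\cP)\oplus Z_p
\]
with a forgetful map to $\fg(\cP)$. Its Maurer--Cartan elements are the pairs $(\tau,z)$ such that $\tau$ deforms $\cP$ and $\Tr+z$ is a cyclic cocycle on the deformed algebra. Gauge transformations act by changes of coordinates and by adding coboundaries to $z$. We write $\fc\coloneqq\fc(A)$ and define
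\[
 \UCY(A)\coloneqq\Def_\fc .
\]

\begin{lemma}\label{lm:invariance}
Let $f\colon\cP_1\to\cP_2$ be a weight-preserving quasi-isomorphism of dg algebras which is injective or surjective, and suppose that $f^*\Tr_2$ is cohomologous to $\Tr_1$. Then the maps $\fc(\cP_i)\to\fg(\cP_i)$, $i=1,2$, are connected by weight-preserving quasi-isomorphisms of dg Lie algebras.
\end{lemma}

\begin{proof}
Changing a trace by a coboundary changes $\fc$ by an isomorphism over $\fg$, so we may assume that $f^*\Tr_2=\Tr_1$. The pairs of cochains $(\phi_1,\phi_2)$ intertwined by $f$ form a dg Lie algebra $\mathfrak p$. It is the fiber product of two quasi-isomorphisms to the complex of cochains on $\cP_1$ with values in $\cP_2$, and one of the two is surjective. Hence both projections $\mathfrak p\to\fg(\cP_i)$ are quasi-isomorphisms. The quasi-isomorphism $f^*$ on cyclic cochains is $\mathfrak p$-equivariant. So the twisted semidirect product of $\mathfrak p$ with the cyclic cochains of $\cP_2$ maps quasi-isomorphically to both $\fc(\cP_i)$.
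\end{proof}

The same argument applies to cochains of positive arity. Thus uncurved deformations correspond to quasi-isomorphic uncurved deformations.

\begin{lemma}\label{lm:half}
Suppose that $H^*(\fg_p)$ is finite-dimensional. Then $H^*(\fc_p)\to H^*(\fg_p)$ is injective, and $\dim H^*(\fc_p)=\frac12\dim H^*(\fg_p)$.
\end{lemma}

\begin{proof}
The connecting map of $0\to Z_p\to\fc_p\to\fg_p\to0$ is $\lambda(\phi)=\pm\Tr\circ\mathcal L_\phi$. Consider also Connes' sequence
\[
 0\to Z_p\xrightarrow{u}Z_p\to\bigl(\CC_*(A)_{-p-1}\bigr)^\vee\to0 .
\]
Let $\eu$ be the derivation which multiplies an element by its weight. Then $\mathcal L_\eu$ is a non-zero scalar on $Z_p$, so \eqref{eq:Cartan} shows that $u$ acts by zero on $H^*(Z_p)$. Therefore the connecting map $B^*$ of Connes' sequence is surjective, and its kernel is isomorphic to $H^*(Z_p)$.

The trace identifies $A$ with its shifted dual, so $\phi\mapsto\Tr\circ\iota_\phi$ is an isomorphism from $H^*(\fg_p)$ to $(\HH_*(A)_{-p-1})^\vee$. By \eqref{eq:Cartan}, it carries $\lambda$ to $\pm B^*$. Hence $\lambda$ is surjective and its kernel has half the dimension of $H^*(\fg_p)$.
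\end{proof}

\subsection{Push-forward}

Let $K$ be the Koszul complex of $x_0$ over $\bfk[x_0]$, and let $Q\coloneqq\End_{\bfk[x_0]}(K)$. This algebra is generated over $\bfk[x_0]$ by $\theta$ and $\eta$, of degrees $1-\chi_0$ and $\chi_0-1$, with
\[
 \theta^2=\eta^2=0,\qquad\theta\eta+\eta\theta=1 .
\]
The differential is $[x_0\theta,-]$, so that $d\theta=0$ and $d\eta=x_0$. The exterior algebra $\Lambda\coloneqq\Lambda[\theta]$ is a quasi-isomorphic subalgebra of $Q$. We give $x_0$ and $\eta$ the weight $1$, $\theta$ the weight $-1$, and $D$ the weight $0$. Put
\[
 \tilde\cA\coloneqq D\otimes Q,\qquad\cA\coloneqq\tilde\cA^\bZ .
\]
Then $\cA$ is the endomorphism algebra of $E\otimes K$, the push-forward of $E$ to $\mf([\bA^{n+1}/\Gamma],\w)$. We identify it with $A$ in Lemma \ref{lm:trivial} below.

For a cochain $\phi$ on $D$, define a cochain on $\tilde\cA$ by
\[
 \Phi(\phi x_0^p)(a_1q_1,\dots,a_rq_r)\coloneqq\pm\phi(a_1,\dots,a_r)\,x_0^p\,q_1\cdots q_r .
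\]
The map $\Phi$ preserves insertions of cochains into one another, because $Q$ is associative and $x_0$ is central. Its image commutes with the differential of $Q$, which is a $\bfk[x_0]$-linear derivation. A cochain with degree in $\bZ$ preserves $\cA$. We therefore obtain a morphism of dg Lie algebras
\[
 \Phi\colon\fh\coloneqq\bigl(\CC^*(D)[1]\otimes x_0\bfk[x_0]\bigr)^\bZ\to\fg(\cA).
\]

\begin{prop}\label{pr:HH}
The part of $\HH^*(\cA)$ of non-negative weight is isomorphic, as an algebra, to $(\HH^*(D)[x_0])^\bZ\otimes\Lambda[\eu]$. In particular,
\[
 \HH^j(\cA)_p=H^j_p\oplus\eu\cdot H^{j-1}_p\qquad(p\ge1),
\]
and $\Phi$ induces the inclusion of the first summand.
\end{prop}

\begin{proof}
Let $N$ be the order of $L/\bZ$, and let $\cA'$ be the full dg subcategory on the objects $E(i\chi_0)\otimes K$, $0\le i<N$. Since $E$ is a split-generator, each of these is obtained from $E\otimes K$ by shifts, cones and summands, using morphisms of weight zero. So the restriction $\CC^*(\cA')\to\CC^*(\cA)$ is a quasi-isomorphism in each weight.

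The morphism spaces of $\cA'$ are the parts of $\tilde\cA$ whose degrees lie in the cosets of $\bZ$. A cochain on $\cA'$ is thus a family of cochains on $\tilde\cA$ with degrees in $\bZ$, indexed by the initial object. The Fourier transform in this index gives an isomorphism of complexes
\[
 \CC^*(\cA')\cong\bigoplus_\sigma\CC^*(\tilde\cA,\tilde\cA_\sigma)^\bZ .
\]
Here $\sigma$ runs over the characters of $L/\bZ$, acting on $\tilde\cA$ through the grading, and $\tilde\cA_\sigma$ is the diagonal bimodule twisted by $\sigma$ on one side.

The complex $\CC^*(\Lambda,\Lambda_\sigma)$ has a basis $\{y^r,\theta y^r\}_{r\ge0}$, where $y^r$ sends $\theta^{\otimes r}$ to $1$. It is finite-dimensional in each weight, so the K\"unneth formula gives
\[
 \HH^*(\tilde\cA,\tilde\cA_\sigma)\cong\HH^*(D,D_\sigma)\otimes\HH^*(\Lambda,\Lambda_\sigma).
\]
The differential of $y^r$ is a non-zero multiple of $(\sigma(\chi_0)-1)\theta y^{r+1}$. For $\sigma\ne1$, the only class left is $\theta$, which has weight $-1$. For $\sigma=1$ we get the algebra $\Lambda[\theta]\otimes\bfk[y]$. Its part of non-negative weight is freely generated by $y$ and $\theta y=\pm\eu$.

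Finally, $\Phi(\phi x_0^p)$ is the K\"unneth product of $\phi$ with the central element $x_0^p$ of $Q$. The Hochschild differential of the $0$-cochain $\eta$ is $\pm x_0\pm[\eta,-]$, and $[\eta,\theta]=1$. So $x_0\in\HH^*(Q)$ corresponds to $\pm y\in\HH^*(\Lambda)$.
\end{proof}

\section{The universal family and its trace}\label{sc:BTT}

\subsection{Deformations of the orbifold}

Choose homogeneous cocycles $\phi_a\in\CC^*(D)$ representing a basis of $H$. Let $R=\bfk[[t^a]]$ be the completed free graded-commutative algebra on variables of degrees $2-\deg\phi_a\in L$, and let $\fm$ be its maximal ideal. We write $D_\tau$ for the curved $A_\infty$-algebra defined by a Maurer--Cartan element $\tau$.

\begin{prop}\label{pr:BTT}
There is a Maurer--Cartan element $\tau\equiv\sum_at^a\phi_a\pmod{\fm^2}$ of $\CC^*(D)[1]\mathbin{\widehat\otimes}\fm$. Moreover, $D_\tau$ has a homogeneous $R$-linear cyclic cocycle $\tr_\tau$ whose reduction modulo $\fm$ induces $\tr$ on $\HH_*(D)$.
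\end{prop}

\begin{proof}
Fix a homogeneous contraction of $\CC_*(D)$ onto $\HH_*(D)$. Suppose that $\tau$ has been constructed over $R_r\coloneqq R/\fm^r$ for some $r\ge2$.

\emph{Step 1: the homology is free.}
The perturbation lemma, applied to $\mathcal L_\tau+uB$, gives an $R_r[[u]]$-linear homotopy equivalence
\begin{equation}\label{eq:HPL}
 \bigl((\CC_*(D)\otimes R_r)[[u]],\,b+\mathcal L_\tau+uB\bigr)\simeq\bigl(\HH_*(D)\otimes R_r[[u]],\,\partial\bigr).
\end{equation}
We claim that $\partial=0$. Let $e=\sum_at^a\partial/\partial t^a$. Then $e(\tau)$ is a Hochschild cocycle of $D_\tau$, and the commutator of $e$ with the differential on the left is $\mathcal L_{e(\tau)}$. By \eqref{eq:Cartan} for $D_\tau$, the operator $\nabla=e\pm u^{-1}\mathcal I_{e(\tau)}$, with a suitable sign, commutes with this differential once $u$ is inverted.

Since $e(\tau)$ has coefficients in $\fm$, the operator $\nabla$ preserves the $\fm$-adic filtration and acts by $i$ on its $i$-th quotient. Its eigenspaces therefore split the filtration by subcomplexes. By Proposition \ref{pr:input}(2), the homology has dimension $\dim\HH_*(D)\cdot\dim R_r$ over $\bfk((u))$. This is the dimension of the whole right hand side of \eqref{eq:HPL} after inverting $u$, so $\partial=0$.

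\emph{Step 2: the trace extends.}
Use \eqref{eq:HPL} to project cyclic chains to $\HH_*(D)\otimes R_r[u^{-1}]$, take the coefficient of $u^0$, and apply $\tr$. This defines $\tr_\tau$. It is a cocycle because $\partial=0$, and it is compatible with reduction in $r$.

\emph{Step 3: the obstruction vanishes.}
The map $\phi\mapsto\tr_\tau\circ\iota_\phi$ is a chain map from $\CC^*(D_\tau)$ to the $R_r$-dual of $\CC_*(D_\tau)$. Modulo $\fm$ it is induced by the bimodule morphism from $D$ to a shift of $D^\vee$ defined by $\tr$, which is a quasi-isomorphism by Proposition \ref{pr:input}(3). So it is a quasi-isomorphism over both $R_r$ and $R_{r-1}$. By Step 1 with $u=0$, its target is homotopy equivalent to a free module with zero differential. Hence every class in $\HH^*(D_\tau)$ over $R_{r-1}$ lifts to $R_r$.

Regard $\tau$ as a polynomial of degree less than $r$ in the $t^a$. Modulo $\fm^{r+1}$, the expression $o=d\tau+\frac12[\tau,\tau]$ is a $d$-cocycle which is homogeneous of degree $r$ in these variables. Differentiation gives
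\[
 \frac{\partial o}{\partial t^a}\equiv\pm\bigl(d+[\tau,-]\bigr)\frac{\partial\tau}{\partial t^a}\pmod{\fm^r}.
\]
Thus $\partial\tau/\partial t^a$ is a cocycle over $R_{r-1}$, and the class of $\partial o/\partial t^a$ is the obstruction to lifting it to $R_r$. This class is zero for all $a$. Hence $ro=e(o)$ is exact, and $\tau$ extends to $R_{r+1}$.
\end{proof}

\subsection{The residue}

Let $V\coloneqq\bigoplus_{p\ge1,\,j}H^j_p$. We view it as an abelian Lie algebra with zero differential, with $H^j_p$ in degree $j-1$ and weight $p$. It has a basis formed by those $\phi_ax_0^p$ whose degree lies in $\bZ$. Let $t^{a,p}$ be the dual coordinates, of degree $2-\deg(\phi_ax_0^p)$ and weight $-p$. Let $R'$ be the free graded-commutative algebra on them, completed with respect to the weight. A weight-preserving $L_\infty$-morphism from $V$ is the same as a Maurer--Cartan element of weight zero with coefficients in the maximal ideal $\fm'$ of $R'$.

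Substitute
\[
 t^a=\sum_{p\ge1}t^{a,p}x_0^p
\]
in $\tau$ and $\tr_\tau$, and call the results $\tau'$ and $\tr'$. Then $\tau'$ is an $L_\infty$-quasi-isomorphism
\begin{equation}\label{eq:Vh}
 V\to\fh ,
\end{equation}
and $\Phi(\tau')$ deforms both the $\bfk[x_0]$-algebra $\tilde\cA$ and its subalgebra $\cA$.

\begin{prop}\label{pr:residue}
The deformation $\cA_{\Phi(\tau')}$ has an $R'$-linear cyclic cocycle $\Tr'$, supported on chains of total degree $n-1$ and total weight $-1$. Its reduction $\Tr_0$ modulo $\fm'$ satisfies
\begin{equation}\label{eq:Tr0}
 \Tr_0(a\theta)=\pm\tr(a)
\end{equation}
for every cocycle $a\in D$ of degree $n-2+\chi_0$.
\end{prop}

\begin{proof}
Let $\str\colon Q\to\bfk[x_0]$ be the supertrace. The formula
\[
 a_0q_0[a_1q_1|\cdots|a_rq_r]\mapsto\pm a_0[a_1|\cdots|a_r]\str(q_0\cdots q_r)
\]
maps the Hochschild chains of $\tilde\cA$ over $\bfk[x_0]$ to $\CC_*(D)[x_0]$. It commutes with $b$ and $B$, and it intertwines $\mathcal L_{\Phi(\phi)}$ with $\mathcal L_\phi$. Composing it with $\tr'$ gives an $x_0$-linear cyclic cocycle $c$ on $\tilde\cA_{\Phi(\tau')}$, which has no pole in $x_0$.

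After inverting $x_0$, the complex $\tilde\cA$ is contractible, since $1=d(\eta/x_0)$. Filtering by the length of chains and by the power of $u$, we see that its cyclic chain complex over $\bfk[x_0^{\pm1}]$ is acyclic. As $\bfk[x_0^{\pm1}]$ is a graded field, the complex of cyclic cochains with values in it is acyclic as well. We can therefore solve
\[
 c=c'\circ(b+\mathcal L_{\Phi(\tau')}+uB)
\]
by induction on the weight in $R'$, with $c'$ homogeneous and linear over $R'$ and $\bfk[x_0^{\pm1}]$. Define $\Tr'$ to be the coefficient of $x_0^{-1}$ in $c'$, evaluated on chains of $\cA$. It is a cocycle because $c$ has no pole. Its degree and weight follow from those of $\tr$.

Modulo $\fm'$, we have $b(a\theta\eta)=\pm x_0a\theta$ and $\str(\theta\eta)=\pm1$. Hence $x_0c'(a\theta)=\pm c(a\theta\eta)=\pm\tr(a)$, which is \eqref{eq:Tr0}.
\end{proof}

\begin{lemma}\label{lm:trivial}
The pairs $(\cA,\Tr_0)$ and $(A,\Tr)$ are connected by quasi-isomorphisms as in Lemma \ref{lm:invariance}.
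\end{lemma}

\begin{proof}
The quasi-isomorphic subalgebra $(D\otimes\Lambda)^\bZ$ of $\cA$ is a square-zero extension $C'\oplus M$ of $C'\coloneqq\dgend(E)$, with $M^j=D^{j-1+\chi_0}\theta$. Its cyclic homology in weight $-1$ is $\HH_*(C',M)$, as one sees by rotating the unique entry from $M$ to the front. So $\Tr_0$ is a morphism $M\to C'^\vee[1-n]$ in the derived category of bimodules, and the canonical trace pulls back to $\Tr_0$ along it. By \eqref{eq:Tr0} and Proposition \ref{pr:input}(3), this morphism is an isomorphism. We can represent it by a roof of surjective quasi-isomorphisms. If $E$ is tilting, we then pass from $C'$ to $C$ through the truncation $C'\supset\tau_{\le0}C'\twoheadrightarrow C$.
\end{proof}

From now on we identify $\fc(\cA)\to\fg(\cA)$ with $\fc\to\fg$.

\section{Moduli of $A_\infty$-structures}\label{sc:moduli}

We use the Goldman--Millson theorem in the following form \cite{DR}: a weight-preserving $L_\infty$-quasi-isomorphism between $L_\infty$-algebras in positive weights induces an isomorphism of the functors $\Def$.

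\begin{lemma}\label{lm:GM}
Let $\fl$ be a dg Lie algebra in positive weights. Let $F\colon V'\to\fl$ be a weight-preserving $L_\infty$-morphism from an abelian Lie algebra with zero differential. If $F$ induces an isomorphism $V'^1\to H^1(\fl)$, then
\[
 \prod_pV'^1_p\otimes R\to\Def_\fl(R)
\]
is surjective for every $R$. If also $H^0(\fl)=0$, it is bijective.
\end{lemma}

\begin{proof}
Replace $\fl$ by its minimal model. Then $F$ induces a polynomial map from $\prod_pV'^1_p\otimes R$ to $\prod_pH^1(\fl_p)\otimes R$. It is triangular with respect to the weight and has invertible linear part, so it is bijective. Its image consists of Maurer--Cartan elements. If $H^0(\fl)=0$, there are no non-trivial gauge equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CY}]
By Proposition \ref{pr:residue}, the pair $(\Phi(\tau'),\Tr'-\Tr_0)$ is a Maurer--Cartan element of $\fc(\cA)$ over $R'$. It defines a weight-preserving $L_\infty$-morphism
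\[
 F\colon V\to\fc .
\]
The composite $V_p\to H^*(\fc_p)\to H^*(\fg_p)$ is the map induced by $\Phi$. By Proposition \ref{pr:HH}, it is injective, and $H^*(\fg_p)$ has the finite dimension $2\dim V_p$. Lemma \ref{lm:half} now gives $\dim H^*(\fc_p)=\dim V_p$. So $F$ is a quasi-isomorphism, and
\[
 \UCY(A)\cong\Def_V=\Uorb .
\]
This isomorphism preserves weights, hence is $\Gm$-equivariant.

By Proposition \ref{pr:HH} again,
\[
 H^1(\fg_p)=H^2_p\oplus\eu\cdot H^1_p,\qquad H^0(\fg_p)=H^1_p\oplus\eu\cdot H^0_p .
\]
The statements on the forgetful map follow from Lemma \ref{lm:GM} applied to $V\to\fg$.

Suppose finally that $d_0>0$ and $p\ge1$. A non-zero summand of \eqref{eq:Hjp} has a non-negative degree for the weights $d_i$, so
\[
 sh\ge pd_0-\sum_{i\in I_\gamma}d_i>-h .
\]
Thus $s\ge0$. If $j=c_\gamma+2s\le1$, then $s=0$ and $c_\gamma\le1$. Since $\gamma\in\SL_n$, this forces $\gamma=1$, and the inequality becomes $0\ge pd_0$, which is false. Hence $H^j_p=0$ for $j\le1$.
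\end{proof}

For $d_0>0$, the same inequality shows that only reflections in codimension two add to $U$:
\[
 H^2_p=\Jac(\w)_{\chi-p\chi_0}\oplus\bigoplus_{c_\gamma=2}\Jac(\w_\gamma)_{\chi_\gamma-p\chi_0}.
\]

\section{Noncommutative hypersurfaces}\label{sc:nc}

Assume that $d_0>0$. Grade $S\rtimes G$ by $\Gammahat$, with $G$ in degree zero.

\begin{definition}
A \emph{noncommutative unfolding} of $\w$ over a commutative ring $R$ is a pair $(\cS,\bfW)$ of the following form. The algebra $\cS$ is $(S\rtimes G)[x_0]\otimes R$ with an associative, $R[x_0]$-bilinear, homogeneous product $*$. This product agrees with the original one modulo $x_0$, and whenever one factor lies in $\bfk G$. The element $\bfW\in\cS$ is central, has degree $\chi$, and reduces to $\w$ modulo $x_0$.
\end{definition}

Given such a pair, read the matrix $\delta$ of $E$ over $\cS$ and write $\delta*\delta=\bfW-x_0\kappa$. Since $\bfW$ is central and $x_0$ is not a zero-divisor, $\kappa$ commutes with $\delta$. Therefore
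\begin{equation}\label{eq:push}
 \delta+x_0\theta+\kappa\eta
\end{equation}
squares to $\bfW$. This matrix factorization is the push-forward of $E$ along $\cS\to\cS/(x_0)$. Its endomorphism dg algebra is a deformation of $\cA$, and so defines an element of $\cU_\infty(A)(R)$. For tilting $E$, this element is its minimal model. For the commutative unfolding \eqref{eq:unfolding}, this is the construction of \cite[Section 4]{LU}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Put
\[
 \fb\coloneqq\bigl(\CC^*_{\mathrm{II}}(\cB)[1]\otimes x_0\bfk[x_0]\bigr)^\bZ .
\]
It is spanned by elements $\phi x_0^p$, where $\phi$ has some arity $r$ and internal degree $s\chi-p\chi_0$ with $s\in\bZ$. The Hochschild degree of such an element is $r+2s$. The integer $s$ is additive under the bracket. It is preserved by the part of the differential coming from the product, and raised by one by the part coming from the curvature. So the elements with $s\ge0$ span a dg Lie subalgebra $\fb^+$.

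The quotient $\fb/\fb^+$ is the union of the subcomplexes on which $s_0\le s\le-1$. Each of these has a finite filtration whose quotients compute $\HH^*(S\rtimes G)$ in an internal degree $s\chi-p\chi_0$. For the weights $d_i$, this degree is $sh-pd_0<-h$. By \eqref{eq:HKR}, $\HH^*(S\rtimes G)$ lives in degrees at least $-\sum_id_i>-h$. Hence $\fb/\fb^+$ is acyclic. By Proposition \ref{pr:input}(1), the map $\Psi\colon\fb^+\to\fh$ is a quasi-isomorphism. By \eqref{eq:Vh}, $\fb^+$ is quasi-isomorphic to an abelian Lie algebra, so all of its obstruction classes vanish.

An element of $\fb^+$ of Hochschild degree two has only two components, with $(r,s)=(2,0)$ and $(0,1)$. They deform the product and the curvature of $\cB$, and the Maurer--Cartan equation says that the new product is associative and the new curvature is central. So Maurer--Cartan elements of $\fb^+$ give noncommutative unfoldings. For degree reasons, $\bfW$ and each individual product involve only finitely many powers of $x_0$.

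Choose cocycles of $\fb^+$ representing a basis of $\Uorb$, using the $0$-cochains $-f_ax_0^{p_a}$ for the subspace $U$. Extend their generic linear combination, order by order, to a Maurer--Cartan element $\beta$ of weight zero over $\bfk[\Uorb]$. The linear term already solves the equation over $U$. So the coefficients of the obstruction on monomials in the coordinates of $U$ alone are zero, and we take the corresponding corrections to be zero. We obtain a noncommutative unfolding $(\cS,\bfW)$ over $\Uorb$ which restricts to \eqref{eq:unfolding} over $U$.

The element $\Phi\Psi(\beta)$ is the curved dg algebra structure on $\cA$ with product $*$, differential $[\delta+x_0\theta,-]$ and curvature $-x_0\kappa$. The gauge transformation generated by the $0$-cochain $\pm\kappa\eta$, which has positive weight, turns it into the endomorphism algebra of \eqref{eq:push}. So the morphism $\Uorb\to\cU_\infty(A)$ induced by $(\cS,\bfW)$ is the one given by $\Phi\Psi(\beta)$. It is equivariant and sends the origin to $A$. We saw in Section \ref{sc:moduli} that $H^0_p=H^1_p=0$ for $p\ge1$. Thus $H^0(\fg)=0$, and the linear term of $\Phi\Psi(\beta)$ is an isomorphism onto $H^1(\fg)$. Lemma \ref{lm:GM} completes the proof.
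\end{proof}

\begin{remark}
For arbitrary $d_0$, the cocycles $f\cdot\id_E$ have vanishing brackets. As in the proof above, we can therefore keep the element $\tau$ of Proposition \ref{pr:BTT} linear on the sector $\gamma=1$. The $A_\infty$-structure which Theorem \ref{th:CY} assigns to a point of $U$ is then that of \eqref{eq:push} for the unfolding \eqref{eq:unfolding}, taken over $\bfk[[x_0]]$. So when $U=\Uorb$, Theorem \ref{th:LU} extends to all $d_0$ with the same family, provided that traces are included.
\end{remark}

\section{Examples}\label{sc:examples}

\subsection{Brieskorn--Pham singularities}\label{sc:BP}

Let $\w=x_1^{a_1}+\dots+x_n^{a_n}$ and $\Gamma=\Gamma_\w$. There is a tilting object whose endomorphism algebra is the tensor product of path algebras of types $A_{a_i-1}$ \cite{FU}. The group $\Gammahat$ is generated by $\chi$ and the $\chi_i$ with the relations $a_i\chi_i=\chi$. A monomial $\prod_{i\notin I_\gamma}x_i^{b_i}$, with $0\le b_i\le a_i-2$, has the degree required in \eqref{eq:Hjp} exactly when
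\[
 I_\gamma=I(p)\coloneqq\{i\mid a_i\text{ divides }p+1\},\qquad b_i\equiv p\!\!\pmod{a_i},\qquad s=p-\sum_{i=1}^n\left\lfloor\frac{p+1}{a_i}\right\rfloor .
\]
Hence $H^*_p$ is concentrated in the degree
\[
 j(p)=2p+|I(p)|-2\sum_{i=1}^n\left\lfloor\frac{p+1}{a_i}\right\rfloor .
\]
Its dimension is the number of tuples $(\zeta_i)_{i\in I(p)}$ with $\zeta_i^{a_i}=1$, $\zeta_i\ne1$ and $\prod_i\zeta_i=1$. The following table lists some cases with $d_0>0$ to which Theorem \ref{th:LU} does not apply. In each of them, $\cU_\infty(A)$ is the affine space with the weights in both columns.
\[
\begin{array}{lll}
\hline
\w&\text{weights of }U&\text{twisted weights}\\
\hline
x^2+y^4&2,4&3\\
x^3+y^3&1,3&2,2\\
x^3+y^3+z^4&1,4,6,9,12&2,2,5,5,8,8\\
x^3+y^3+z^6&1,3,6&2,2\\
x^2+y^4+z^6&2,4,6,8,12&3,5,7\\
\hline
\end{array}
\]
The first row is the example of Section \ref{sc:tacnode}. The first two rows agree with the moduli of genus one curves with two and three marked points in \cite{LPo}.

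\subsection{The case $d_0\le0$}

The Gerstenhaber bracket vanishes on $V\subset\HH^*(A)$, by \eqref{eq:Vh} and Proposition \ref{pr:HH}. For $f\in V_p$ and $g\in V_q$ we have $[\eu,g]=qg$, so the Poisson rule gives
\begin{equation}\label{eq:bracket}
 [\eu\cdot f,g]=\pm q\,fg,\qquad[\eu\cdot f,\eu\cdot g]=\pm(q-p)\,\eu\cdot fg .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Tilting objects exist by \cite{FU}. For a finite-dimensional vector space $W$, let $\bfk\oplus W$ be the square-zero extension. The elements of $\cU_\infty(A)(\bfk\oplus W)$ lying over the origin are the orbits of $\exp\prod_pH^0(\fg_p)$ on $\prod_pH^1(\fg_p)\otimes W$. If the functor is representable, an orbit for $W=\bfk^2$ is determined by its two projections. Comparing $(g,g)$ with $(g,\alpha g)$, for $\alpha$ in the group, shows that the action is then trivial. By \eqref{eq:bracket}, it is non-trivial as soon as there are $f\in H^0_p$ and $g\in H^2_q$ with $p,q\ge1$ and $fg\ne0$. By Section \ref{sc:BP}, we can take
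\[
 (f,g)=(x_0^3,\ x_0x_1x_2x_3)\qquad\text{and}\qquad(f,g)=(x_0^5x_1\cdots x_5,\ x_0x_1\cdots x_5)
\]
for the cubic and the quartic respectively. These classes lie in the sector $\gamma=1$, so their products are computed in $\Jac(\w)[x_0]$, where they are non-zero.

For the cubic, let $\gamma\in G$ be multiplication by a primitive cube root of unity. Then $\xi_\gamma x_0^2\in H^1_2$ and $\xi_{\gamma^{-1}}x_0^5\in H^1_5$. By \cite[Theorem 3.1]{Sh}, the product $\xi_\gamma\xi_{\gamma^{-1}}$ is a non-zero multiple of $x_1x_2x_3$. Consider the first-order deformation
\[
 \alpha=\eu\cdot\bigl(\xi_\gamma x_0^2+\xi_{\gamma^{-1}}x_0^5\bigr)\in H^1(\fg).
\]
By \eqref{eq:bracket} and Proposition \ref{pr:HH},
\[
 [\alpha,\alpha]=\pm6\,\eu\cdot\xi_\gamma\xi_{\gamma^{-1}}x_0^7\ne0 .
\]
So $\alpha$ does not extend to second order, and $\cU_\infty(A)$ is not formally smooth.
\end{proof}

\end{document}
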